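\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Optimal $L^p$-approximation of occupation time functionals\\ of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well $\int_0^Tf(X_t)dt$ can be approximated in $L^p$ from $n$ observations of a $d$-dimensional fractional Brownian motion $X$. For every Hurst index $H$ and sufficiently integrable $f$ of smoothness $-1/(2H)<s\le1$, a smoothed trapezoidal rule converges at the rate $n^{-1/2-sH}$. No estimator is better, even if it selects the observation times adaptively. Neither bound loses a logarithm. When $Hd<1$, we find the order of the minimal error for each individual compactly supported $f$ and all $p$. Optimal rates for occupation times and local times follow.
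\end{abstract}

\section{Introduction}

Time integrals of irregular functions of a random path have to be discretized in the statistics of stochastic processes and in the numerical analysis of differential equations with singular drift. The basic example is the \emph{occupation time functional}
\[
\Gamma_T(f)=\int_0^Tf(X_t)dt
\]
of an $\R^d$-valued process $X$. Given observations at $t_k=k\Delta_n$, $\Delta_n=T/n$, it can be approximated by the Riemann and the trapezoidal estimator,
\[
\widehat\Gamma_{T,n}(f)=\Delta_n\sum_{k=1}^nf(X_{t_{k-1}}),\qquad
\widehat\Theta_{T,n}(f)=\Delta_n\sum_{k=1}^n\frac{f(X_{t_{k-1}})+f(X_{t_k})}2 .
\]

For fractional Brownian motion with Hurst index $H$, Altmeyer \cite{A} proved that the $L^2(\P)$-error of $\widehat\Gamma_{T,n}(f)$ is $O(\Delta_n^{1/2+sH})$ for $f\in H^s(\R^d)$, $0\le s\le\min(1,1/(2H))$. This requires that $X_0$ has a bounded density, or that $d=1$, $H\le1/2$ and $f$ is bounded. For $H=1/2$ he gave a lower bound that matches up to a logarithm. He left open the problem of upper and lower bounds in $L^p(\P)$, $p>2$, beyond Brownian motion.

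We solve this problem for fractional Brownian motion. If $f$ is smoothed at the scale $\Delta_n^H$, the trapezoidal rule has the $L^p(\P)$-rate $\Delta_n^{1/2+sH}$ for all $H$, $d$, $p$ and $-1/(2H)<s\le1$. This range contains distributions, and for $H>1/2$ it contains rates faster than $\Delta_n$. The rate is optimal among all estimators, including adaptive ones. For $Hd<1$, which covers every scalar fractional Brownian motion, we prove more. For each compactly supported $f$ and each $1\le p<\infty$, the smallest $L^p(\P)$-error attainable from $n$ deterministic times is, up to constants,
\begin{equation}\label{eq:eps}
\eps_n(f)=\Big(\int_{\R^d}|\F f(u)|^2\min\big(\Delta_n^{1+2H}|u|^2,|u|^{-1/H}\big)du\Big)^{1/2}.
\end{equation}
For $Hd\ge1$ this remains true if $p=2$ and $X_0$ has a bounded density. It is false if $Hd>1$ and $p>2$.

The upper bounds come from writing the error as a sum of martingales, one for each time lag. The trapezoidal rule makes their norms summable over the lag for every $H<1$. For the lower bounds, explicit conditional expectations are not available. Instead we split off from $X$ independent Gaussian bumps, one in each short time interval, and resample those that the estimator has not seen.

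We compare this with earlier work. Using the stochastic sewing lemma \cite{Le}, Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} obtained the $L^p(\P)$-rate $\min(1/2+sH,1)-\epsilon$ for Riemann sums and Euler schemes with $s$-H\"older coefficients; see \cite{Mo} for unbounded Lipschitz drifts. For $H=1/2$ and Sobolev regularity, \cite{DGL} gives the rate $(1+s)/2-\epsilon$, with $p$ limited by the integrability of $f$. Kernel estimators of fractional local times and their derivatives are studied in \cite{JNP}. Lower bounds for occupation and local times are known for Brownian motion and stable processes \cite{NO,IP,AL}. The closest lower bounds for smoothness classes are those of Ellinger, M\"uller-Gronbach and Yaroslavtseva \cite{EMY1,EMY2}. They concern scalar equations driven by Brownian motion and deterministic times, and they lose a logarithm in the Sobolev case. For smooth equations with fractional noise see \cite{N}. We know of no earlier lower bound for $H\ne1/2$ that reflects the irregularity of $f$, and of no description like \eqref{eq:eps} even for $H=1/2$.

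Several tools are borrowed. The decomposition by lags is the one used for mixingales \cite{McL}, and conditioning on the past of the noise is done as in \cite{BDG}. Combining a random shift with the Plancherel theorem is taken from \cite{A}. Our resampling is a variant of the coupling of noise in \cite{MY}, counting unvisited cells goes back to Bakhvalov \cite{Ba}, and Weierstrass functions serve as hard examples in \cite{EMY2}.

Section \ref{sec:gen} contains a general inequality, which Section \ref{sec:fbm} applies to fractional Brownian motion. Lower bounds are in Section \ref{sec:low}, and all proofs are in the appendix. We write $\norm\cdot_p$ for the norm of $L^p(\P)$, $\norm\cdot_{L^q}$ for that of $L^q(\R^d)$, and $\F f(u)=\int f(x)e^{i\langle u,x\rangle}dx$. The Besov spaces are $B^s_{q,\nu}$ (see \cite{Tr}), and $H^s=B^s_{2,2}$. As in \cite{A}, $\norm f_{H^s}$ and $\norm f_{C^s}$ denote the homogeneous Sobolev and H\"older seminorms. Unless stated otherwise, constants $c,C>0$ depend only on $H,d,p,q,s$. The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

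\section{A general $L^p(\P)$-upper bound}\label{sec:gen}

Let $(\G_t)_{t\ge0}$ be a filtration, and put $I_k=[t_{k-1},t_k]$ and $\E_k=\E[\,\cdot\,|\G_{t_k}]$. The error of a quadrature rule along an adapted process is a sum of local errors $e_k$, one for each cell $I_k$. It is controlled by how well $e_k$ can be predicted $\ell$ steps in advance.

\begin{prop}\label{prop:gen}
Let $2\le p<\infty$ and let $e_k\in L^p(\P)$ be $\G_{t_k}$-measurable, $1\le k\le n$. Suppose that for each $0\le\ell\le n$ a measurable process $V^{(\ell)}\ge0$ satisfies
\[
|\E_ke_{k+\ell}|\le\E_k\int_{I_{k+\ell}}V_t^{(\ell)}dt\qquad\text{for all $k\ge0$ with }1\le k+\ell\le n.
\]
Then
\[
\Big\lVert\sum_{k=1}^ne_k\Big\rVert_p\le C\Delta_n^{1/2}\sum_{\ell=0}^n\Big\lVert\int_0^T(V_t^{(\ell)})^2dt\Big\rVert_{p/2}^{1/2}.
\]
\end{prop}

The right-hand side involves only integrals of nonnegative processes, so no further cancellation has to be tracked.

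\section{Application to fractional Brownian motion}\label{sec:fbm}

From now on $X=X_0+B$, where $B$ is a $d$-dimensional fractional Brownian motion with Hurst index $0<H<1$ and $X_0$ is independent of $B$. Fix a real, even Schwartz function $\rho$ with $\F\rho(u)=1$ for $|u|\le1$ and $\F\rho(u)=0$ for $|u|\ge2$. For a real tempered distribution $f$, put $\rho_h=h^{-d}\rho(\cdot/h)$ and $f_h=f*\rho_h$. The \emph{smoothed trapezoidal estimator} is
\[
\widetilde\Theta_{T,n}(f)=\widehat\Theta_{T,n}(f_h),\qquad h=\Delta_n^H .
\]
We define $\Gamma_T(f)$ as the limit in probability of $\Gamma_T(f_h)$ for $h\to0$, when it exists. This is the usual integral if $f$ is bounded. By Lemma \ref{lem:occ} below, the same is true for $f\in L^q$ under Assumption \ref{ass}.

\subsection{Smoothness classes}

For $s\le1$ and $2\le q\le\infty$ let
\[
|f|_{s,q}=\sup_{0<h\le T^H}h^{1-s}\norm{\nabla f_h}_{L^q}.
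\]
For $s<1$ this is bounded by a multiple, depending on $T$, of the $B^s_{q,\infty}$-norm. Moreover $|f|_{1,q}\lesssim\norm{\nabla f}_{L^q}$, and for $0\le s\le1$ we have $|f|_{s,2}\lesssim\norm f_{H^s}$ and $|f|_{s,\infty}\lesssim\norm f_{C^s}$. The interplay of $p$ and $q$ is governed by
\[
\gamma=\gamma(p,q)=Hd\Big(\frac1q-\frac1p\Big)-\Big(\frac12-\frac1p\Big).
\]
We call $Hd=1$, $q=2<p$ the \emph{exceptional case}.

\begin{assumption}\label{ass}
Let $2\le p<\infty$, $2\le q\le\infty$, and let one of the following hold.
\begin{enumerate}
\item[(i)] $q>2Hd$. Then set $\Lambda=T^{1/2-Hd/q}$.
\item[(ii)] $X_0$ has a bounded density $\mu$, $q\le p$, $\gamma\le0$, and we are not in the exceptional case. Then set $\Lambda=\norm\mu_{L^\infty}^{1/p}T^{1/2-Hd(1/q-1/p)}$.
\end{enumerate}
\end{assumption}

In (i) both $X_0$ and $p$ are arbitrary. It allows $q=\infty$ in every dimension, and $q=2$ if $d=1$. In (ii) one can always take $p=q$.

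\begin{thm}\label{thm:up}
Grant Assumption \ref{ass}. If $-1/(2H)<s\le1$ and $|f|_{s,q}<\infty$, then $\Gamma_T(f)$ exists and
\[
\norm{\Gamma_T(f)-\widetilde\Theta_{T,n}(f)}_p\le C\Lambda|f|_{s,q}\Delta_n^{1/2+sH}.
\]
\end{thm}

If $f$ is a function, smoothing can be omitted. Let $\omega_q(f,h)=\sup_{|y|\le h}\norm{f(\cdot+y)-f}_{L^q}$.

\begin{thm}\label{thm:raw}
Let $f$ be bounded or in $L^q$, and let $h=\Delta_n^H$. Under Assumption \ref{ass}(ii) with $p=q$,
\[
\norm{\Gamma_T(f)-\widehat\Theta_{T,n}(f)}_p\le C\Lambda\Delta_n^{1/2}\omega_q(f,h).
\]
Under Assumption \ref{ass}(i) this holds with the additional term $C\Delta_n\sup_x|f(x)-f_h(x)|$.
\end{thm}

Bounds for the Riemann estimator follow from
\begin{equation}\label{eq:riem}
\widehat\Theta_{T,n}(f)-\widehat\Gamma_{T,n}(f)=\tfrac12\Delta_n\big(f(X_T)-f(X_0)\big).
\end{equation}
For $p=q=2$ we recover \cite[Theorem 4]{A}, and $d=1$, $q=2$ extends \cite[Theorem 5]{A} to all $H$ and $p$. For $q=\infty$ we obtain the quadrature rate of \cite{BDG} without $\epsilon$. By \eqref{eq:riem}, the restriction $s\le1/(2H)$ in \cite{A} is caused by a boundary term only.

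\subsection{Individual functions}

The quantity $\eps_n(f)$ in \eqref{eq:eps} is finite for $f\in H^{-1/(2H)}$.

\begin{thm}\label{thm:ind}
Let $Hd<1$, $2\le p<\infty$ and $\Lambda=T^{(1-Hd)/2}$. Alternatively, let $p=2$, let $X_0$ have a bounded density $\mu$, and $\Lambda=(T\norm\mu_{L^\infty})^{1/2}$. Then $\Gamma_T(f)$ exists for all $f\in H^{-1/(2H)}$, and
\[
\norm{\Gamma_T(f)-\widetilde\Theta_{T,n}(f)}_p\le C\Lambda\eps_n(f).
\]
\end{thm}

\subsection{Occupation times and local times}

In the next two results $X_0$ and $1\le p<\infty$ are arbitrary.

\begin{cor}\label{cor:occ}
For $d=1$, $0<H<1$ and $-\infty\le a<b\le\infty$,
\[
\norm{\Gamma_T(\I_{[a,b]})-\widehat\Gamma_{T,n}(\I_{[a,b]})}_p\le CT^{(1-H)/2}\Delta_n^{(1+H)/2}.
\]
\end{cor}

For $Hd<1$ the process $X$ has a continuous local time $L_T$ \cite{Pitt}. By the occupation time formula, $\Gamma_T(\delta_a)=L_T(a)$.

\begin{cor}\label{cor:loc}
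For $Hd<1$ and $a\in\R^d$,
\[
\norm{L_T(a)-\widetilde\Theta_{T,n}(\delta_a)}_p\le C(T\Delta_n)^{(1-Hd)/2}.
\]
\end{cor}

In the same way, derivatives of order $j$ of $L_T$ are estimated at the rate $\Delta_n^{(1-H(d+2j))/2}$ whenever this exponent is positive. For small $H$ it matters that $\rho$ has vanishing moments. If $d=1$, $H<1/2$, $X_0=0$ and $|a|>T^H$, then $\E L_T$ has a positive second derivative at $a$. The box kernel of \cite[Corollary 7]{A} therefore has a bias of order $\Delta_n^{2H}$, and it cannot attain the rate stated there when $H<1/5$.

\section{Sharpness of the upper bounds}\label{sec:low}

An estimator $\widehat\Gamma$ may use $f$, $X_0$ and a random element $U$ independent of $X$. It is \emph{non-adaptive of cost $n$} if it is a measurable function of these and of $X_{\tau_1},\dots,X_{\tau_n}$, for deterministic $\tau_i\in[0,T]$. An \emph{adaptive} estimator chooses each $\tau_i\in[0,T]$, and decides when to stop, as a measurable function of all it has seen so far. It has cost $n$ if the expected number of observations is at most $n$.

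In this section and its proofs, constants may also depend on $T$, on the law of $X_0$, and on the radius of a centred ball containing the support of $f$. They never depend on $n$ or $\widehat\Gamma$.

\begin{thm}\label{thm:low}
Let $f\in H^{-1/(2H)}$ have compact support, and suppose that $\Gamma_T(f)$ exists. Every non-adaptive estimator of cost $n$ satisfies
\[
\norm{\Gamma_T(f)-\widehat\Gamma}_2\ge c\,\eps_n(f).
\]
If $Hd<1$, then also $\P\big(|\Gamma_T(f)-\widehat\Gamma|\ge c\,\eps_n(f)\big)\ge c$.
\end{thm}

\begin{cor}\label{cor:exact}
Let $Hd<1$ and $1\le p<\infty$, or let $p=2$ and let $X_0$ have a bounded density. For compactly supported $f\in H^{-1/(2H)}$,
\[
\inf_{\widehat\Gamma}\norm{\Gamma_T(f)-\widehat\Gamma}_p\asymp\norm{\Gamma_T(f)-\widetilde\Theta_{T,n}(f)}_p\asymp\eps_n(f),
\]
where the infimum is over non-adaptive estimators of cost $n$. For $-1/(2H)<s<1$, this minimal error is $O(n^{-1/2-sH})$ if and only if $f\in B^s_{2,\infty}$, and it is $o(n^{-1/2-sH})$ if $f\in H^s$. It is $O(n^{-1/2-H})$ if and only if $f\in H^1$, and $o(n^{-1/2-H})$ only if $f=0$.
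\end{cor}

Hence the rates in Corollary \ref{cor:loc} and, for bounded intervals, in Corollary \ref{cor:occ} are optimal for deterministic times. We also see that for a \emph{fixed} $f\in H^s$, $s<1$, a lower bound must lose some factor, such as the logarithm in \cite[Theorem 16]{A}. The next two theorems show that there is no loss for a fixed function in $B^s_{\infty,\infty}$, nor uniformly over the unit ball of $H^s$.

\begin{thm}\label{thm:adapt}
Let $H$, $d$ and $X_0$ be arbitrary and $-1/(2H)<s\le1$. There is a compactly supported $f^*\in B^s_{\infty,\infty}$, smooth if $s=1$, such that for all $n$ and all adaptive estimators of cost $n$
\[
\P\big(|\Gamma_T(f^*)-\widehat\Gamma|\ge cn^{-1/2-sH}\big)\ge c.
\]
\end{thm}

\begin{thm}\label{thm:minimax}
Let $2\le p<\infty$ and $2\le q\le\infty$, excluding the exceptional case. Suppose that $X_0$ has a bounded density or that $q>2Hd$. Let $\mathcal B$ be the unit ball of $B^s_{q,\nu}$ with $s<1$, $1\le\nu\le\infty$, or of $W^{1,q}$ with $s=1$. If $1/2+sH>\gamma_+:=\max(\gamma,0)$, then
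\[
\sup_{f\in\mathcal B}\inf_{\widehat\Gamma}\norm{\Gamma_T(f)-\widehat\Gamma}_p\asymp\sup_{f\in\mathcal B}\norm{\Gamma_T(f)-\widetilde\Theta_{T,n}(f)}_p\asymp n^{-1/2-sH+\gamma_+},
\]
where the infimum is over non-adaptive estimators of cost $n$. If $\gamma\le0$, it may be taken over all adaptive estimators of cost $n$.
\end{thm}

So the condition $\gamma\le0$ in Assumption \ref{ass} is necessary. Taking $q=2$ shows that Theorem \ref{thm:ind} fails for $Hd>1$ and $p>2$.

\begin{rem}
Let $0<s\le1$, $d=1$, and let $B'$ be an independent copy of $B$. The system $dX_t=dB_t$, $dX'_t=f^*(X_t)dt+dB'_t$ has a bounded $s$-H\"older drift, and $X'_T=X_0'+B'_T+\Gamma_T(f^*)$. Apply Theorem \ref{thm:adapt} with $B'$ included in $U$. It shows that no method using on average $n$ evaluations of the noise beats $n^{-1/2-sH}$. For $sH\le1/2$, the Euler rate of \cite{BDG} is thus optimal up to $\epsilon$ in every dimension at least two.
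\end{rem}

\begin{rem}
Three questions are not settled here. In the exceptional case, the proof of Theorem \ref{thm:minimax} gives the lower bound $n^{-1/2-sH}$, but only the upper bound $n^{-1/2-sH+\epsilon}$ for every $\epsilon>0$. We do not determine the adaptive rate for $\gamma>0$. Finally, we have no formula for individual $f$ when $Hd\ge1$ and $p\neq2$.
\end{rem}

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:gen}}

Let $\sigma_\ell=\norm{(\sum_k|\E_ke_{k+\ell}|^2)^{1/2}}_p$, where $k\ge0$ and $1\le k+\ell\le n$. Telescoping gives
\[
\sum_{k=1}^ne_k=\sum_{\ell=1}^n\E_0e_\ell+\sum_{\ell=0}^{n-1}\sum_{k=1}^{n-\ell}(\E_k-\E_{k-1})e_{k+\ell}.
\]
We have $\norm{\E_0e_\ell}_p\le\sigma_\ell$. The inner sum is a martingale, so its norm is at most $C(\sigma_\ell+\sigma_{\ell+1})$ by Burkholder's inequality. By the Cauchy--Schwarz inequality, $|\E_ke_{k+\ell}|^2\le\E_k\zeta_k$ with $\zeta_k=\Delta_n\int_{I_{k+\ell}}(V_t^{(\ell)})^2dt$. The dual form of Doob's inequality states that $\norm{\sum_k\E_k\zeta_k}_m\le m\norm{\sum_k\zeta_k}_m$ for $\zeta_k\ge0$ and $m\ge1$. With $m=p/2$ it bounds $\sigma_\ell^2$ as required.\qed

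\subsection{Auxiliary results on fractional Brownian motion}

We use the representation $B_t=c_H\int_{-\infty}^t((t-v)^{H-1/2}-(-v)_+^{H-1/2})dW_v$, with $W$ independent of $X_0$. Let $\G_t$ be generated by $X_0$ and the increments of $W$ up to time $t$. For fixed $r\ge0$ and $\tau=t-r>0$,
\begin{equation}\label{eq:cond}
X_t=M_t+c_1\tau^H\mathcal N_t,
\end{equation}
where $M_t$ is $\G_r$-measurable and $\mathcal N_t$ is standard normal and independent of $\G_r$. The path $t\mapsto M_t$ is smooth on $(r,\infty)$. For $j=1,2$ its $j$-th derivative is a constant multiple of $\int_{-\infty}^r(t-v)^{H-1/2-j}dW_v$, whose coordinates have variance $C\tau^{2H-2j}$.

A \emph{weight} is a measurable process $Q_t=(1+|G_t|)^\kappa$, where the coordinates of $G_t$ belong to the Gaussian space of $W$. The exponent $\kappa$, the dimension of $G_t$ and the variances of its coordinates must be bounded by a constant $C$. The square of a weight is again a weight.

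\begin{lem}\label{lem:occ}
Under Assumption \ref{ass}, every weight $Q$ and every measurable $g\ge0$ satisfy
\[
\Big\lVert\int_0^Tg(X_t)Q_tdt\Big\rVert_{p/2}\le C\Lambda^2\norm g_{L^{q/2}}.
\]
\end{lem}

\begin{proof}
Let $k\ge1$ be an integer, $0<r_1<\dots<r_k$, and let $\Sigma$ be the covariance matrix of $\mathbf B=(B_{r_1},\dots,B_{r_k})$. Given $\mathbf B$, each $G_{r_i}$ is Gaussian with bounded covariance and with mean at most $C|\Sigma^{-1/2}\mathbf B|$ in norm. Hence $\E[\prod_iQ_{r_i}|\mathbf B]\lesssim(1+|\Sigma^{-1/2}\mathbf B|)^{k\kappa}$. Since $(1+|y|)^{k\kappa}e^{-|y|^2/2}\lesssim e^{-|y|^2/8}$, we get
\[
\E\prod_ig(X_{r_i})Q_{r_i}\lesssim\E\prod_ig(X_0+2B_{r_i}).
\]
Put $\Psi(\tau)=\sup_x\E g(x+2c_1\tau^H\mathcal N)$ with $\mathcal N$ standard normal. Successive conditioning in \eqref{eq:cond} yields
\begin{equation}\label{eq:kac}
\E\Big(\int_0^Tg(X_t)Q_tdt\Big)^k\lesssim\int_0^T\E g(X_0+2B_t)dt\,\Big(\int_0^T\Psi(\tau)d\tau\Big)^{k-1}.
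\end{equation}
In case (i), use $\E g(X_0+2B_t)\le\Psi(t)\lesssim t^{-2Hd/q}\norm g_{L^{q/2}}$ and take $k\ge p/2$.

In case (ii), the first factor in \eqref{eq:kac} is at most $T\norm\mu_{L^\infty}\norm g_{L^1}$. This settles $p=2$. For $m=p/2>1$ define $a\in[0,1]$ by $2/q=1/m+(1-1/m)a$. The assumption says that $Hda\le1$ and excludes $a=Hd=1$. For $g=\I_A$ we have $\Psi(\tau)\lesssim\min(1,|A|\tau^{-Hd})$, so $\int_0^T\Psi\lesssim|A|^aT^{1-Hda}$. Here we use $\min(1,x)\le x^a$ if $Hda<1$, and direct integration if $Hda=1$, in which case $Hd>1$. Thus for every integer $k\geq1$
\[
\Big\lVert\int_0^T\I_A(X_t)Q_tdt\Big\rVert_k\lesssim(T\norm\mu_{L^\infty})^{1/k}T^{(1-Hda)(1-1/k)}|A|^{1/k+(1-1/k)a}.
\]
At $k=m$ the constant would be $\Lambda^2$ and the exponent of $|A|$ would be $2/q$. If $a<1$, interpolate these restricted type bounds between $k=1$ and an integer $k>m$ by the Marcinkiewicz theorem \cite[Section 5.3]{BL}. It gives the strong type $(q/2,m)$ because $q/2\le m$. If $a=1$, the bounds extend to all $g\in L^1$ by the layer cake formula, and H\"older's inequality interpolates in $k$.
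\end{proof}

\begin{lem}\label{lem:der}
Let $\Phi(t)=\E[g(X_t)|\G_r]$ and $\tau=t-r>0$. For $\kappa$ large enough and $Q_t=(1+|(\mathcal N_t,\tau^{1-H}M_t',\tau^{2-H}M_t'')|)^\kappa$,
\begin{align}
|\Phi''(t)|&\lesssim\tau^{-2}\,\E[|g(X_t)|Q_t|\G_r],\label{eq:d0}\\
|\Phi''(t)|&\lesssim\tau^{H-2}\,\E[|\nabla g(X_t)|Q_t|\G_r],\label{eq:d1}\\
|\Phi(t)|&\lesssim\tau^{-2jH}\,\E[|\tilde g(X_t)|Q_t|\G_r]\qquad\text{if }g=\mathcal L^j\tilde g.\label{eq:d2}
\end{align}
Here $\mathcal L$ is the Laplacian and $j$ is fixed. In \eqref{eq:d0}, $g\in L^q$. In the other two bounds $g$ and $\tilde g$ are smooth, with all derivatives of polynomial growth.
\end{lem}

\begin{proof}
We have $\Phi(t)=\int g(x)\pi_t(x)dx$, where $\pi_t(x)=C\tau^{-Hd}e^{-|y|^2/2}$ and $y=(x-M_t)/(c_1\tau^H)$. Note that $\partial_ty=-\tau^{-1}(Hy+\tau^{1-H}M_t'/c_1)$. Hence, for $i=1,2$, $\partial^i_t\pi_t$ equals $\tau^{-i}\pi_t$ times a fixed polynomial in $(y,\tau^{1-H}M_t',\tau^{2-H}M_t'')$. This gives \eqref{eq:d0}. Differentiating $\Phi(t)$ once in the variable $y$ instead shows
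\[
\Phi'(t)=\tau^{H-1}\int\langle\nabla g(x),\tau^{1-H}M_t'+c_1Hy\rangle\pi_t(x)dx.
\]
A second differentiation, now for fixed $x$, gives \eqref{eq:d1}. Finally, \eqref{eq:d2} follows by integrating by parts $2j$ times.
\end{proof}

Next let $\psi\in C^\infty(\R)$ with $\psi(0)=0$ and $\psi'$ compactly supported. Put
\[
[\psi]^2=\int_\R|\F\psi'(\omega)|^2|\omega|^{2H-1}d\omega,
\]
which is invariant under $\psi\mapsto\lambda^H\psi(\cdot/\lambda)$. The spectral representation of a coordinate $B^{(1)}$ of $B$ reads
\[
\Var\Big(\sum_ia_iB^{(1)}_{r_i}\Big)=C\int\Big|\sum_ia_i(e^{-i\omega r_i}-1)\Big|^2|\omega|^{-1-2H}d\omega.
\]
Also $\psi(t)=(2\pi)^{-1}\int\F\psi'(\omega)(e^{-i\omega t}-1)(-i\omega)^{-1}d\omega$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:cm}
\Big(\sum_ia_i\psi(r_i)\Big)^2\lesssim[\psi]^2\Var\Big(\sum_ia_iB^{(1)}_{r_i}\Big).
\end{equation}
Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1/2,\infty)$. For $0=r_0<\dots<r_m$, apply \eqref{eq:cm} to each $\psi(t)=\theta((t-r_{i-1})/(r_i-r_{i-1}))$. This yields the well-known local nondeterminism \cite{Be}, with $c$ depending on $m$:
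\begin{equation}\label{eq:lnd}
\E\exp\Big(i\sum_{l=1}^m\langle v_l,B_{r_l}-B_{r_{l-1}}\rangle\Big)\le\exp\Big(-c\sum_{l=1}^m|v_l|^2(r_l-r_{l-1})^{2H}\Big).
\end{equation}

\subsection{Proofs of Section \ref{sec:fbm}}

\begin{proof}[Proof of Theorem \ref{thm:up}]
\emph{Step 1: low frequencies.} Let $h=\Delta_n^H$ and $g=f_h$. We claim that
\begin{equation}\label{eq:lowfreq}
\norm{\Gamma_T(g)-\widehat\Theta_{T,n}(g)}_p\lesssim\Lambda\Delta_n^{1/2}h\norm{\nabla g}_{L^q}.
\end{equation}
We apply Proposition \ref{prop:gen} to
\begin{equation}\label{eq:ek}
e_k=\int_{I_k}\big(g(X_t)-\tfrac12g(X_{t_{k-1}})-\tfrac12g(X_{t_k})\big)dt .
\end{equation}
Let $\bar g$ be the convolution of $|\nabla g|$ with $h^{-d}(1+|\cdot|/h)^{-d-1}$, so that $\norm{\bar g}_{L^q}\lesssim\norm{\nabla g}_{L^q}$. From $\nabla g=\rho_{h/2}*\nabla g$ we get $|\nabla g(x+z)|\lesssim(1+|z|/h)^{d+1}\bar g(x)$. Hence
\[
|g(x+z)-g(x)|\lesssim h(1+|z|/h)^{d+2}\bar g(x).
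\]
For $\ell=0,1$ we can thus take $V^{(\ell)}_t=Ch\bar g(X_t)Q_t$, with the weight given on $I_k$ by $G_t=h^{-1}(X_t-X_{t_{k-1}},X_t-X_{t_k})$.

For $\ell\ge2$, $\E_ke_{k+\ell}$ is the error of the trapezoidal rule on $I_{k+\ell}$ for the function $\Phi$ of Lemma \ref{lem:der} with $r=t_k$. It is at most $\Delta_n^2\int_{I_{k+\ell}}|\Phi''|$ in absolute value, and $\tau\ge\ell\Delta_n/2$ on this cell. By \eqref{eq:d1} we can take $V_t^{(\ell)}=Ch\ell^{H-2}|\nabla g(X_t)|Q_t^{(\ell)}$. The weight $Q^{(\ell)}$ is that of Lemma \ref{lem:der} on each $I_{k+\ell}$, and equals $1$ elsewhere. Now \eqref{eq:lowfreq} follows from Lemma \ref{lem:occ} and $\sum_\ell\ell^{H-2}<\infty$.

\emph{Step 2: one frequency band.} Let $h=\Delta_N^H$ for an integer $N$, let $h/2\le h'\le h$, and $g=f_{h'}-f_h$. We claim that
\begin{equation}\label{eq:band}
\norm{\Gamma_T(g)}_p\lesssim\Lambda\Delta_N^{1/2+sH}|f|_{s,q}.
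\end{equation}
We have $\F g(u)=\eta(hu)\F f(u)$, where $\eta$ is supported in $\{1\le|u|\le4\}$ and has derivatives bounded uniformly in $h,h'$. Fix an integer $j\ge1/H$ and define $\tilde g$ by $\F\tilde g(u)=(-|hu|^2)^{-j}\F g(u)$. Then $g=h^{2j}\mathcal L^j\tilde g$. Since $\F\rho(hu/4)=1$ whenever $\eta(hu)\ne0$, both $g$ and $\tilde g$ are convolutions of $h\nabla f_{h/4}$ with kernels of bounded $L^1$-norm. Therefore $\norm g_{L^q}+\norm{\tilde g}_{L^q}\lesssim h^s|f|_{s,q}$.

Apply Proposition \ref{prop:gen} with $N$ cells and $e_k=\int_{I_k}g(X_t)dt$. Take $V^{(\ell)}_t=|g(X_t)|$ for $\ell=0,1$. For $\ell\ge2$, \eqref{eq:d2} allows $V_t^{(\ell)}=C\ell^{-2}|\tilde g(X_t)|Q_t^{(\ell)}$. Lemma \ref{lem:occ} gives \eqref{eq:band}.

\emph{Step 3.} Use \eqref{eq:band} for $N=2^in$, $i\ge0$. The bounds are summable because $1/2+sH>0$. Hence $\Gamma_T(f)$ exists, and $\norm{\Gamma_T(f)-\Gamma_T(f_h)}_p\lesssim\Lambda\Delta_n^{1/2+sH}|f|_{s,q}$ for $h=\Delta_n^H$. Add \eqref{eq:lowfreq}.
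\end{proof}

\begin{rem}\label{rem:shift}
The independence of $X_0$ and $W$ was used only in Lemma \ref{lem:occ}. For $q=\infty$ that lemma is just Minkowski's inequality. In this case Theorem \ref{thm:up} therefore holds on every subinterval of $[0,T]$, with $T$ replaced by the length of the subinterval.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:raw}]
Put $g=f-f_h$. From $\int\rho=1$, $\int\nabla\rho=0$ and $\omega_q(f,\lambda h)\le(1+\lambda)\omega_q(f,h)$ we get $\norm g_{L^q}+h\norm{\nabla f_h}_{L^q}\lesssim\omega_q(f,h)$. By \eqref{eq:lowfreq} it remains to bound the sum of the variables \eqref{eq:ek} for this $g$. For $\ell\ge2$, argue as in Step 1 with \eqref{eq:d0}, which gives $V_t^{(\ell)}=C\ell^{-2}|g(X_t)|Q_t^{(\ell)}$. For $\ell=0,1$ take $V_t^{(\ell)}=|g(X_t)|+|g(X_{t_{k-1}})|+|g(X_{t_k})|$ on $I_k$. Proposition \ref{prop:gen} and Lemma \ref{lem:occ} give
\[
\norm{\Gamma_T(g)-\widehat\Theta_{T,n}(g)}_p\lesssim\Delta_n^{1/2}\big(\Lambda\norm g_{L^q}+\norm{R_0}_{p/2}^{1/2}\big),\qquad R_k=\Delta_n\sum_{i=k}^ng(X_{t_i})^2 .
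\]
In case (ii) with $p=q$, Minkowski's inequality yields $\norm{R_0}_{p/2}\le2\Lambda^2\norm g_{L^q}^2$. In case (i), \eqref{eq:cond} gives $\E_kg(X_{t_i})^2\lesssim(t_i-t_k)^{-2Hd/q}\norm g_{L^q}^2$ for $i>k$. Hence $\E_kR_k\le b:=\Delta_n\sup g^2+C\Lambda^2\norm g^2_{L^q}$ for all $k$. Expanding the power and conditioning successively gives $\E R_0^m\le m!\,b^m$ for all integers $m\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Assumption \ref{ass} holds with $q=2$. By \eqref{eq:lowfreq} and the Plancherel theorem, the error for $f_h$, $h=\Delta_n^H$, is at most $C\Lambda\eps_n(f)$. Let $w(u)=\min(T,|u|^{-1/H})$. We show that for real $g$ with $\F g\in L^1\cap L^2$
\begin{equation}\label{eq:high}
\norm{\Gamma_T(g)}_p\lesssim\Lambda\norm{w^{1/2}\F g}_{L^2}.
\end{equation}
This suffices. Indeed, for $h'<h$ and $g=f_{h'}-f_h$ we have $|\F g(u)|\lesssim|\F f(u)|\I_{\{|u|\ge1/h\}}$. So $\Gamma_T(f)$ exists, and $\norm{\Gamma_T(f)-\Gamma_T(f_h)}_p\lesssim\Lambda\eps_n(f)$ for $h=\Delta_n^H$.

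Note that $\int_0^Te^{-c|u|^2\tau^{2H}}d\tau\lesssim w(u)$. If $p=2$ and $X_0$ has a bounded density, then
\begin{equation}\label{eq:planch}
\E\Gamma_T(g)^2\lesssim\norm\mu_{L^\infty}\int|\F g(u)|^2\,\E\Big|\int_0^Te^{-i\langle u,B_t\rangle}dt\Big|^2du\lesssim\Lambda^2\int|\F g|^2w .
\end{equation}

Now let $Hd<1$, so that $\norm w_{L^1}=C\Lambda^2$, and let $m\ge p$ be even. Expand $\Gamma_T(g)^m$ by Fourier inversion with frequencies $u_1,\dots,u_m$ and order the times. Substitute $v_l=u_l+\dots+u_m$ and $v_{m+1}=0$. By \eqref{eq:lnd},
\[
\E\Gamma_T(g)^m\lesssim\int\prod_{l=1}^mw(v_l)|\F g(v_l-v_{l+1})|\,dv=\big\langle w^{1/2},\mathcal R^{m-1}(w^{1/2}|\F g|)\big\rangle_{L^2},
\]
where $\mathcal R$ is the operator with kernel $w(v)^{1/2}|\F g(v-v')|w(v')^{1/2}$. Its squared Hilbert--Schmidt norm is $\int|\F g|^2(w*w)$. As $w$ is radially nonincreasing,
\[
w*w(u)\le2\norm w_{L^1}w(u/2)\lesssim\Lambda^2w(u).
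\]
So $\mathcal R$ has norm at most $C\Lambda\norm{w^{1/2}\F g}_{L^2}$, and \eqref{eq:high} follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:occ} and \ref{cor:loc}]
We may assume $p\ge2$. For $f=\I_{[a,b]}$ we have $\omega_2(f,h)\le(2h)^{1/2}$ and $\sup|f-f_h|\lesssim1$. Apply Theorem \ref{thm:raw} with $q=2>2H$, then \eqref{eq:riem} and $\Delta_n\le T^{(1-H)/2}\Delta_n^{(1+H)/2}$. For the local time, $|\F\delta_a|=1$ gives $\eps_n(\delta_a)^2=C\Delta_n^{1-Hd}$, and Theorem \ref{thm:ind} applies.
\end{proof}

\subsection{Proofs of Section \ref{sec:low}}

Let $N$ be even and use the cells $I_k$ of length $\Delta=\Delta_N$. Let $\K=\{N/2+1,\dots,N\}$ index the cells in $[T/2,T]$. Fix a smooth $\varphi\ge0$ with compact support in $(0,1)$ and $\varphi=1$ on $[1/4,3/4]$. Put
\[
\varphi_k(t)=c_0\Delta^H\varphi((t-t_{k-1})/\Delta).
\]

\begin{lem}\label{lem:dec}
For a sufficiently small $c_0>0$, depending only on $H$, the process $X$ can be realized as
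\[
X_t=X_0+Y_t+\theta(t/T)Z+\sum_{k\in\K}\varphi_k(t)\xi_k .
\]
Here $Y$ is a continuous centred Gaussian process, $Z\sim N(0,c_0^2T^{2H}\mathrm{Id})$, $\xi_k\sim N(0,\mathrm{Id})$, and $X_0,Y,Z$ and the $\xi_k$ are independent.
\end{lem}

\begin{proof}
The function $\psi=\sum_kb_k\varphi(\cdot-k+1)$ is a sum of terms with disjoint supports, so
\[
[\psi]^2=\int|\F\psi|^2|\omega|^{2H+1}d\omega\lesssim\norm\psi_{L^2}^2+\norm{\psi''}_{L^2}^2\lesssim\sum_kb_k^2.
\]
Let $\varphi_0=c_0T^H\theta(\cdot/T)$. By scaling and the triangle inequality, $[\sum_kb_k\varphi_k]^2\lesssim c_0^2\sum_kb_k^2$, with sums over $\K\cup\{0\}$. Insert this in \eqref{eq:cm} and maximize over unit vectors $b$. For small $c_0$ we obtain
\[
\sum_k\Big(\sum_ia_i\varphi_k(r_i)\Big)^2\le\Var\Big(\sum_ia_iB^{(1)}_{r_i}\Big).
\]
Thus $\E[B^{(1)}_tB^{(1)}_{t'}]-\sum_k\varphi_k(t)\varphi_k(t')$ is a covariance function. Let $Y$ have independent coordinates with this covariance. Their increments have variance at most $|t-t'|^{2H}$, so $Y$ has a continuous version.
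\end{proof}

Let $X^*$ be obtained from $X$ by replacing all $\xi_k$ with independent copies $\xi_k^*$. It has the law of $X$ and agrees with $X$ at the grid points. For $k\in\K$ put
\[
D_k=\int_{I_k}\big(f(X_t)-f(X_t^*)\big)dt .
\]
On $I_k$, the process $X$ is the sum of $Z$ and a process independent of $Z$. As in \eqref{eq:planch}, the map $f\mapsto\int_{I_k}f(X_t)dt$ therefore extends continuously from Schwartz functions to a map $H^{-1/(2H)}\to L^2(\P)$. This defines $D_k$ for all $f\in H^{-1/(2H)}$. Given $X_0,Y,Z$, the variable $D_k$ is an antisymmetric function of $(\xi_k,\xi_k^*)$. So the $D_k$ are conditionally independent and symmetric.

\begin{lem}\label{lem:cell}
For compactly supported $f\in H^{-1/(2H)}$ and $k\in\K$, we have $\E D_k^2\ge c\Delta\,\eps_N(f)^2$.
\end{lem}

\begin{proof}
By continuity we may assume that $f$ is smooth, with support in a fixed ball. Let $\bar X=X-Z$ and $\bar X^*=X^*-Z$ on $I_k$. Both are independent of $Z$. Then $D_k=D(Z)$, where $D(z)=\int_{I_k}(f(z+\bar X_t)-f(z+\bar X_t^*))dt$. Moreover $\F D=\zeta\,\F f$ with
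\[
\zeta(u)=\int_{I_k}\big(e^{-i\langle u,\bar X_t\rangle}-e^{-i\langle u,\bar X_t^*\rangle}\big)dt .
\]
Let $b(u)=\Delta\min(\Delta^{1+2H}|u|^2,|u|^{-1/H})$. We first show that
\begin{equation}\label{eq:zeta}
\E|\zeta(u)|^2\ge cb(u),\qquad\E|\zeta(u)|^4\le Cb(u)^2 .
\end{equation}
For $t,t'\in I_k$, the coordinates of $X_t-X^*_{t'}$ are independent centred Gaussians with variance $|t-t'|^{2H}+2\varphi_k(t)\varphi_k(t')$. Hence
\[
\E|\zeta(u)|^2=2\int_{I_k^2}e^{-|u|^2|t-t'|^{2H}/2}\big(1-e^{-|u|^2\varphi_k(t)\varphi_k(t')}\big)dt\,dt'.
\]
The integrand is nonnegative. Restricting $t,t'$ to the middle half of $I_k$ gives the lower bound $c\min(1,|u|^2\Delta^{2H})\,\Delta\min(\Delta,|u|^{-1/H})=cb(u)$.

For the fourth moment and $|u|\le\Delta^{-H}$, use $|\zeta(u)|\lesssim\Delta^{1+H}|u||\xi_k-\xi_k^*|$. For larger $|u|$, expand $\E|\int_{I_k}e^{i\langle u,B_t\rangle}dt|^4$ and order the four times. In \eqref{eq:lnd} the vectors $v_2$ and $v_4$ are then odd multiples of $u$. Integration gives the bound $C\Delta^2|u|^{-2/H}$. This proves \eqref{eq:zeta}.

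Let $\mathcal E=\{\sup_{I_k}(|\bar X|+|\bar X^*|)\le\lambda\}$. The laws of $X$, $X^*$ and $Z$ do not depend on $N$, so $\P(\mathcal E^c)\to0$ as $\lambda\to\infty$, uniformly in $N$ and $k$. By \eqref{eq:zeta} and the Cauchy--Schwarz inequality, we can fix $\lambda$ such that $\E[\I_{\mathcal E}|\zeta(u)|^2]\ge cb(u)$ for all $u$. On $\mathcal E$, the function $D$ is supported in a fixed ball, where the density of $Z$ is bounded below. The Plancherel theorem gives
\[
\E D_k^2\ge c\,\E\big[\I_{\mathcal E}\norm D_{L^2}^2\big]\ge c\int|\F f(u)|^2b(u)du=c\Delta\,\eps_N(f)^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:couple}
Let $f\in H^{-1/(2H)}$ be compactly supported and suppose that $\Gamma_T(f)$ exists. For an adaptive estimator $\widehat\Gamma$, let $J$ be the random set of those $k\in\K$ for which an observation time lies in the interior of $I_k$. Let $S^2=\sum_{k\in\K\setminus J}D_k^2$. Then
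\[
\P\big(|\Gamma_T(f)-\widehat\Gamma|\ge x\big)\ge\tfrac3{32}\P(S\ge4x),\qquad x>0.
\]
In particular, $\norm{\Gamma_T(f)-\widehat\Gamma}_p\ge c\norm S_p$.
\end{lem}

\begin{proof}
Fix $J_0\subset\K$ and let $\mathcal A$ be generated by $U,X_0,Y,Z$ and $(\xi_k)_{k\in J_0}$. Run the estimator on $X$ and on the $\mathcal A$-measurable path $X-\sum_{k\in\K\setminus J_0}\varphi_k\xi_k$. The two runs coincide until they both select a time in the interior of some $I_k$ with $k\in\K\setminus J_0$. Hence $\{J=J_0\}\in\mathcal A$, and $\widehat\Gamma$ is $\mathcal A$-measurable on this event.

Let $\Gamma'$ be the functional $\Gamma=\Gamma_T(f)$ of the path in which $\xi_k$ is replaced by $\xi_k^*$ for $k\in\K\setminus J_0$. Given $\mathcal A$, the variables $\Gamma$ and $\Gamma'$ have the same law. On $\{J=J_0\}$ this gives
\[
2\P(|\Gamma-\widehat\Gamma|\ge x\,|\,\mathcal A)\ge\P(|\Gamma-\Gamma'|\ge2x\,|\,\mathcal A).
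\]
We have $\Gamma-\Gamma'=\sum_{k\in\K\setminus J_0}D_k$, as this holds for $f_h$ and passes to the limit. Given $\mathcal A$, the summands are independent and symmetric. For independent random signs, the Paley--Zygmund inequality gives $\P(|\sum_k\pm a_k|\ge|a|/2)\ge3/16$. So the right-hand side above is at least $\frac3{16}\P(S\ge4x|\mathcal A)$. Integrate over $\{J=J_0\}$ and sum over $J_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We may assume $f\ne0$. Take $N=4n$. Then $J$ is deterministic, $|\K\setminus J|\ge n$ and $\eps_N(f)\asymp\eps_n(f)$. Lemma \ref{lem:cell} gives $\E S^2\ge c\,\eps_n(f)^2$, and Lemma \ref{lem:couple} yields the first claim.

Let $Hd<1$. The estimator $\widetilde\Theta_{T,N}(f)$ takes the same value on $X$ and $X^*$. By conditional symmetry and Theorem \ref{thm:ind} with $p=4$,
\[
\E S^4\le\E\Big(\sum_{k\in\K}D_k\Big)^4\le\big(2\norm{\Gamma_T(f)-\widetilde\Theta_{T,N}(f)}_4\big)^4\lesssim\eps_n(f)^4 .
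\]
The Paley--Zygmund inequality gives $\P(S\ge c\,\eps_n(f))\ge c$. Apply Lemma \ref{lem:couple}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The equivalences follow from Theorems \ref{thm:ind} and \ref{thm:low}. For $s<1$, $f\in B^s_{2,\infty}$ means that $\int_{\lambda\le|u|\le2\lambda}|\F f|^2=O(\lambda^{-2s})$ as $\lambda\to\infty$. This follows from $\eps_n(f)^2=O(\Delta_n^{1+2sH})$ by restricting \eqref{eq:eps} to $|u|\asymp\Delta_n^{-H}$. The converse follows by summing two geometric series over dyadic annuli. The statement on $H^s$ holds by dominated convergence. Finally, $\Delta_n^{-1-2H}\eps_n(f)^2$ increases to $\int|\F f(u)|^2|u|^2du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Suppose that $f\in H^{-1/(2H)}$ is supported in the unit ball and that, for some $\beta>0$,
\begin{equation}\label{eq:hard}
|f|_{s,\infty}\le\beta,\qquad\eps_N(f)\ge\beta^{-1}\Delta^{1/2+sH}.
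\end{equation}
Let constants depend on $\beta$, and put $\eta=\Delta^{1+sH}$. Lemma \ref{lem:cell} gives $\E D_k^2\ge c\eta^2$. Apply Theorem \ref{thm:up} with $q=\infty$ to the single cell $I_k$, for both $X$ and $X^*$ (Remark \ref{rem:shift}). The two estimators agree, so $\norm{D_k}_4\lesssim\eta$. Since $\E|J|\le n$, the Cauchy--Schwarz inequality shows
\[
\E S^2\ge\sum_{k\in\K}\E D_k^2-(\E|J|)^{1/2}\Big(\sum_{k\in\K}\E D_k^4\Big)^{1/2}\ge\big(cN-C(nN)^{1/2}\big)\eta^2 .
\]
Take $N=N_0n$ with a sufficiently large even $N_0$. Then $\E S^2\ge cN\eta^2$, while $\E S^4\le N\sum_k\E D_k^4\lesssim N^2\eta^4$. The Paley--Zygmund inequality and Lemma \ref{lem:couple} give
\begin{equation}\label{eq:adapt}
\P\big(|\Gamma_T(f)-\widehat\Gamma|\ge cn^{-1/2-sH}\big)\ge c .
\end{equation}

It remains to find one $f^*$ satisfying \eqref{eq:hard} for all large $N$. Let $\chi\ne0$ be smooth and supported in the unit ball. For $s=1$ take $f^*=\chi$. For $s<1$ take
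\[
f^*(x)=\chi(x)\sum_{j\ge1}2^{-js}\cos(2^jx_1).
\]
The lacunary series lies in $B^s_{\infty,\infty}$, and so does $f^*$. By compact support, $f^*\in H^{-1/(2H)}$. Let $u_j=(2^j,0,\dots,0)$. As $\F\chi$ decays rapidly, $\F f^*(u_j+v)=2^{-js}(\frac12\F\chi(v)+o(1))$ for $j\to\infty$, uniformly in $|v|\le1$. The entire function $\F\chi$ does not vanish identically on the unit ball. Choosing $2^j\asymp\Delta^{-H}$ gives $\eps_N(f^*)^2\ge c\Delta^{1+2sH}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
\emph{Upper bound.} If $q>2Hd$, then $\gamma\le0$ and Assumption \ref{ass}(i) holds. Otherwise $q<\infty$ and $X_0$ has a bounded density. If $\gamma\le0$, use Assumption \ref{ass}(ii) with $\max(p,q)$ in place of $p$. In both cases Theorem \ref{thm:up} applies. If $\gamma>0$, then $Hd>1$ and there is $q<q'<p$ with $\gamma(p,q')=0$. Bernstein's inequality gives $|f|_{s',q'}\lesssim|f|_{s,q}$ for $s'=s-d(1/q-1/q')=s-\gamma/H$. Apply Theorem \ref{thm:up} with $s'$ and $q'$.

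\emph{Lower bound for $\gamma\le0$.} Let $h=\Delta^H$ and $f(x)=h^s\chi(x)\cos(x_1/h)$. For large $N$, these functions are bounded in $B^s_{q,1}$ and in $B^s_{\infty,1}$. By the Fourier computation above, they satisfy \eqref{eq:hard} with $\beta$ independent of $N$. A fixed multiple of $f$ lies in $\mathcal B$, and \eqref{eq:adapt} gives the claim.

\emph{Lower bound for $\gamma>0$.} Let $N=4n$, and assume $h=\Delta^H\le1$; this suffices because the minimal error is nonincreasing in $n$. Take $f=(\mathcal L^j\chi)(\cdot/h)$ with $j\ge1/H$. Owing to its vanishing moments, its $B^s_{q,1}$-norm is at most $Ch^{d/q-s}$. By scaling, $\eps_N(f)^2=c\Delta h^d$, so $\E D_k^2\ge c\Delta^2h^d$ by Lemma \ref{lem:cell}.

If $D_k\ne0$, then $X$ or $X^*$ visits the ball $\{|x|\le h\}$ during $I_k$. Conditioning on everything except $Z$, which has a bounded density, gives
\[
\P(D_k\ne0)\lesssim\E\Big(h+\sup_{t\in I_k}|X_t-X_{t_{k-1}}|\Big)^d\lesssim h^d .
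\]
By H\"older's inequality, $\E|D_k|^p\ge(\E D_k^2)^{p/2}\,\P(D_k\ne0)^{1-p/2}\ge c\Delta^ph^d$. Hence
\[
\E S^p\ge\sum_{k\in\K\setminus J}\E|D_k|^p\ge c\Delta^{p-1}h^d.
\]
After normalizing $f$, Lemma \ref{lem:couple} yields the lower bound $ch^{s-d/q}\Delta^{1+(Hd-1)/p}=c\Delta^{1/2+sH-\gamma}$.
\end{proof}

\end{document}
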